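\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\title{Semiparametric inference in polynomial time for mixtures of circular data with any number of components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe a sample on the circle whose density is a mixture of $k\geq 3$ rotated copies of a symmetric density $f$. The number $k$, the weights, the angles and $f$ are all unknown. We show that the mixing distribution is identifiable, up to a half-turn, as soon as the angles satisfy no short integer relation, and that it can be recovered by linear programming. The resulting estimator finds $k$, converges at rate $n^{-1/2}$ and runs in polynomial time. If the Fourier coefficients of $f$ decay polynomially, then a sample of size polynomial in $k$ and in the inverse of the smallest weight suffices for most angles, however much the components overlap. A one-step correction attains the semiparametric efficiency bound. For $f$ in a Sobolev ball of order $s$, we give an adaptive estimator and exhibit a change of regime: the minimax rate is $n^{-2s/(2s+1)}$ when one weight exceeds $1/2$, and typically $(\log n/n)^{2s/(2s+1)}$ otherwise. Identifiability and polynomial-time estimation extend to $\R^d$. In particular, this proves a conjecture of Hunter, Wang and Hettmansperger.
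\end{abstract}

\section{Introduction}

Samples of directions, such as wind records or animal headings, often have several preferred orientations. Usually neither their number nor the law of the fluctuations around them is known. This leads to the following model. The observations $X_1,\dots,X_n$ are independent, take values in $\S^1=\R/2\pi\Z$, and have density
\begin{equation}\label{model}
g(x)=\sum_{j=1}^k p_j f(x-\alpha_j),
\end{equation}
where the weights $p_j$ are positive and sum to one, and $f$ is an unknown symmetric density. We want to recover $k$, the parameter $\theta=(p,\alpha)$ and the function $f$.

On the real line this model goes back to \citet{BMV} and \citet{HWH}. The latter characterized identifiability for $k\leq 3$, and conjectured that almost every parameter is identifiable for every $k$. For two components, \citet{BV} built a Fourier contrast estimator and showed that $f$ can be estimated at the same rate as with direct observations. On the circle, the case $k=2$ was treated by \citet{LP}, whose work is our starting point. They describe the failures of identifiability, prove asymptotic normality when a Hessian matrix is invertible, and estimate $f$ adaptively. All these estimators of $\theta$ are global minimizers of nonconvex contrasts, and an exhaustive search costs a time exponential in $k$.

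Polynomial guarantees are available when $f$ is \emph{known}. One divides by its Fourier transform and solves a super-resolution problem \citep{CFG,Moitra}. In this way \citet{KKLZ} learn a mixture of $k$ translates of a known law on $\R^d$, with polynomial time and sample size, when its characteristic function decays polynomially. Our main result is that such guarantees survive when the law is unknown and merely symmetric, under a separation condition which is stronger than the usual one but holds for random centers. We know of no earlier polynomial bound for this model, on either time or sample size.

\medskip

Model \eqref{model} is the convolution $g=\mu*f$, where $\mu=\sum_jp_j\delta_{\alpha_j}$. Let $\mu^-$ be the image of $\mu$ under $x\mapsto-x$, and call a probability measure $\nu$ \emph{compatible} with $\mu$ if $\nu*\mu^-$ is symmetric. As observed by \citet{HWH}, compatibility can be read from $g$ without knowing $f$. It is a linear condition on $\nu$. However, it has a very large set of solutions, which contains the convolution of $\mu$ with any symmetric law. Finding $\mu$ thus amounts to finding the sparsest point of a convex set, a task which is intractable in general.

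We overcome this with two results. The first says that $\mu$ and its antipode are the only compatible measures with at most $k$ atoms (Theorem~\ref{th:id}). The second is an extremal property: among \emph{all} compatible measures, $\mu$ is the unique one giving maximal mass to the three heaviest atoms of $\mu$ (Theorem~\ref{th:ext}). It is therefore enough to search over three angles, whatever the value of $k$, and to let a linear program find the others. This yields our main result, Theorem~\ref{th:main}.

Linear programming was used by \citet{KMSVV} to find the symmetrizer of least variance of a Bernoulli variable; see \citet{MP} for an entropic version of that question. Additive conditions on the support, like the one we use, are familiar in sparse phase retrieval \citep{RCLV}. The convexity argument in our identifiability proof adapts the classical study of Minkowski summands \citep{Shephard}.

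We then address optimality. A one-step correction makes the estimator of $\theta$ efficient (Theorem~\ref{th:eff}). For the density, a phenomenon appears which has no counterpart in \citet{LP}. When no weight dominates, the Fourier coefficients of $\mu$ come close to zero infinitely often, and this costs a logarithmic factor (Theorem~\ref{th:np}). Small divisors play a related role in boxcar deconvolution \citep{JR}.

Section~2 deals with identifiability, Section~3 with the estimation of $\theta$, and Section~4 with that of $f$. Section~5 transfers the results on $\theta$ to $\R^d$. All proofs are in Section~6.

\section{Identifiability}

We write $|x|$ for the distance from $x\in\S^1$ to $0$. For a measure or a density $\nu$, we write $\nu^{\star l}=\int e^{-ilx}\,\nu(dx)$ for its Fourier coefficients and $\nu_\pi$ for its rotation by $\pi$. Thus
\[
g^{\star l}=M^l(\theta)f^{\star l},\qquad M^l(\theta):=\mu^{\star l}=\sum_{j=1}^kp_je^{-il\alpha_j}.
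\]
Throughout the paper $k\geq3$.

Two obstructions have to be taken into account. First, $\mu*f=\mu_\pi*f_\pi$ and $f_\pi$ is symmetric, so the angles can only be found up to a common half-turn. Second, a symmetric convolution factor of $\mu$ can be absorbed into $f$. This happens, for example, if $\mu$ is the convolution of a two-point law with $(\delta_a+\delta_{-a})/2$. The four angles may then be far apart, but they satisfy $\alpha_1+\alpha_4=\alpha_2+\alpha_3$. So the distance between angles is not the right notion of separation. We use instead
\begin{equation}\label{sep}
\sep(\alpha)=\min\Big\{|z\cdot\alpha|\ :\ z\in\Z^k\setminus\{0\},\ \sum_jz_j=0,\ \sum_j|z_j|\leq16\Big\},
\end{equation}
where $z\cdot\alpha=\sum_jz_j\alpha_j$. The condition $\sep(\alpha)>0$ means that the sums of eight angles, repetitions allowed, are all distinct.

At most $k^{16}$ vectors $z$ occur in \eqref{sep}. Hence, if the angles are independent with densities bounded by $B$, a union bound gives
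\begin{equation}\label{random}
\P(\sep(\alpha)<\Delta)\leq 2Bk^{16}\Delta .
\end{equation}
This covers uniform angles, and also a small random perturbation of any fixed configuration.

\begin{theorem}\label{th:id}
Assume that $\sep(\alpha)>0$ and that $f^{\star l}\in\R\setminus\{0\}$ for $1\leq l\leq k^2$. Suppose that $\mu*f=\nu*\tilde f$, where $\nu$ is a probability measure supported on at most $k$ points and $\tilde f$ is a density with $\tilde f^{\star l}\in\R$ for $1\leq l\leq k^2$. Then $\nu=\mu$ or $\nu=\mu_\pi$. If moreover $M^l(\theta)\neq0$ for all $l$, then $\tilde f=f$ or $\tilde f=f_\pi$, respectively.
\end{theorem}

There is no condition on the weights, which may in particular be equal. The condition $M^l(\theta)\neq0$ for all $l$ holds for every $p$ and almost every $\alpha$.

Theorem~\ref{th:id} does not say how to find $\mu$. That is the role of the next result, in which the number of atoms of $\nu$ is unrestricted.

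\begin{theorem}\label{th:ext}
Assume that $\sep(\alpha)>0$ and that $p_1\geq\dots\geq p_k$. Let $A=\{\alpha_1,\dots,\alpha_k\}$ and $T=\{\alpha_1,\alpha_2,\alpha_3\}$. Every probability measure $\nu$ compatible with $\mu$ satisfies
\[
\nu(T)+p_3\,\nu(\S^1\setminus A)\leq\mu(T).
\]
Moreover, $\nu(T)=\mu(T)$ only if $\nu=\mu$.
\end{theorem}

\section{Estimation for the parametric part}

The statistician is given three lower bounds $w\in(0,1/3]$ and $\Delta,\gamma\in(0,1]$, but not $k$. For a sufficiently large numerical constant $C_0$, set
\[
Q=\frac1{w\Delta},\qquad m=\lceil40\pi/\Delta\rceil,\qquad r=\lceil C_0\log Q\rceil,\qquad L=mr .
\]

\begin{assumption}\label{A1}
$\min_jp_j\geq w$ and $\sep(\alpha)\geq\Delta$.
\end{assumption}

\begin{assumption}\label{A2}
For $1\leq l\leq L$, the coefficient $f^{\star l}$ is real and $|f^{\star l}|\geq\gamma$.
\end{assumption}

Note that $k\leq1/w$. The signs of the $f^{\star l}$ are unknown, and nothing is assumed beyond frequency $L$.

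Let $\widehat{g^{\star l}}=n^{-1}\sum_{j=1}^ne^{-ilX_j}$. Our contrast is a normalized variant of those of \citet{BV} and \citet{LP}, which we regard as a convex function of a measure $\nu$:
\[
S_n(\nu)=\max_{1\leq l\leq L}\big|\Im(\nu^{\star l}\,\overline{y_l})\big|,\qquad y_l=\frac{\widehat{g^{\star l}}}{|\widehat{g^{\star l}}|+\gamma}.
\]
As in super-resolution \citep{CFG}, we localize with a power of the Fej\'er kernel,
\begin{equation}\label{kernel}
K=\Phi^r,\qquad\Phi(x)=\left(\frac{\sin((m+1)x/2)}{(m+1)\sin(x/2)}\right)^2 .
\end{equation}
Put $\zeta=4^{2-r}$ and $\varepsilon=\zeta^{1/4}$, and let $\mathcal G$ be a regular grid of $\lceil\pi L/\zeta\rceil$ points on $\S^1$. The estimator is computed in four steps.

\begin{enumerate}
\item \emph{Linear programs.} For each $(t_1,t_2,t_3)\in\mathcal G^3$, maximize $\sum_{a=1}^3K*\nu(t_a)$ over the probability measures $\nu$ on $\mathcal G$ such that $S_n(\nu)\leq3\zeta$.

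\item \emph{Rounding.} Given a solution $\nu$, call $x\in\mathcal G$ heavy if $\nu([x-2\varepsilon,x+2\varepsilon])\geq w/2$. Discard $\nu$ if no point is heavy. Otherwise choose greedily a maximal set of heavy points at mutual distances greater than $6\varepsilon$, and move each atom of $\nu$ to the nearest chosen point. This gives a measure $\nu'$ whose weights are all at least $w/2$.

\item \emph{Selection.} Among the measures $\nu'$ with $S_n(\nu')\leq\sqrt\varepsilon$, keep one with the fewest atoms. Let $\hat k$ be its number of atoms and $\vartheta^{(0)}$ its parameter.

\item \emph{Refinement.} Consider $\Psi(\vartheta)=\big(\Im(M^l(\vartheta)\overline{y_l})\big)_{1\leq l\leq L}$ on the affine space of parameters with $\hat k$ real angles and $\hat k$ weights summing to one. Let $J^+$ be the pseudo-inverse of its differential $J$ at $\vartheta^{(0)}$. Perform $\lceil\log_2n\rceil$ iterations $\vartheta^{(t+1)}=\vartheta^{(t)}-J^+\Psi(\vartheta^{(t)})$, and call the result $\hat\theta_n$.
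\end{enumerate}
If no valid parameter is produced, an arbitrary one is returned. We measure the error by
\[
\dist(\theta',\theta)=\min\ \max_j\big(|p'_j-p_j|+|\alpha'_j-\alpha_j-\tau|\big),
\]
where the minimum is over the numberings of the components and over $\tau\in\{0,\pi\}$.

\begin{theorem}\label{th:main}
There is a numerical constant $C$ such that the following holds. The estimator $(\hat k,\hat\theta_n)$ is computed in at most $CnL+Q^C\log(2n)$ operations. Let Assumptions~\ref{A1} and~\ref{A2} hold, let $\beta\in(0,1)$, and let $n\geq Q^C\gamma^{-2}\log(2/\beta)$. Then, with probability at least $1-\beta$,
\[
\hat k=k\qquad\text{and}\qquad\dist(\hat\theta_n,\theta)\leq\frac{Q^C}{\gamma}\sqrt{\frac{\log(2/\beta)}{n}} .
\]
The same is true if $f$ is a probability measure without a density.
\end{theorem}

Evaluations of elementary functions are counted as operations. The exponent $C$ does not depend on $k$. It is large and we have not tried to optimize it: the procedure establishes tractability and is not tuned for practical use.

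Suppose, for example, that $|f^{\star l}|\geq cl^{-b}$ for fixed $b,c>0$, as for a wrapped Laplace density. Let the weights be of order $1/k$, and let the angles be arbitrary up to independent uniform perturbations of size $k^{-O(1)}$. By \eqref{random}, with probability $0.99$ the whole parameter is recovered within $\epsilon$ from $k^{O(1)}\epsilon^{-2}$ observations, in time $k^{O(1)}\epsilon^{-2}$. Here $f$ stays fixed as $k$ grows, so the data need not form clusters.

\begin{remark}\rm
Theorem~\ref{th:main} also applies to von Mises or wrapped normal densities, with a very small $\gamma$. For these, no polynomial sample size is possible even if $f$ is known. Indeed, let $k$ be odd and perturb $k$ equally spaced angles by at most $ck^{-2}$, with $c$ small. By \eqref{random} we can ensure $\sep(\alpha)\geq c'k^{-18}$. The linear system $M^l(\theta)=\mathbf 1_{l=0}$, $|l|<k/2$, is a small perturbation of the discrete Fourier system, and its solution satisfies $p_j\geq1/(2k)$. Rotating $\mu$ by $\pi/(2k)$ moves $\theta$ by a distance of order $1/k$. It moves $g$ by at most $2\sum_{l>k/2}|f^{\star l}|$ in total variation.
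\end{remark}

We now turn to the best asymptotic variance. We use a growing number of moment conditions with a regularized weight matrix, in the spirit of \citet{Chamberlain} and \citet{CF}. View $\theta$ as a vector of $2k-1$ free coordinates, and let a dot denote differentiation with respect to it. Let $N=\lceil\log n\rceil$ and
\[
\psi=(\psi_l)_{1\leq l\leq N},\qquad\psi_l(x,\theta)=\Im\big(e^{ilx}M^l(\theta)\big)=\sum_jp_j\sin\big(l(x-\alpha_j)\big).
\]
Denote by $\bar\psi$, $\hat\Gamma$ and $\hat\Omega$ the empirical means of $\psi$, $\dot\psi$ and $\psi\psi^\top+N^{-1}\mathrm{Id}$, all evaluated at $\hat\theta_n$. Set
\[
\tilde\theta_n=\hat\theta_n-(\hat\Gamma^\top\hat\Omega^{-1}\hat\Gamma)^{-1}\hat\Gamma^\top\hat\Omega^{-1}\bar\psi .
\]

\begin{theorem}\label{th:eff}
Let Assumptions~\ref{A1} and~\ref{A2} hold. Assume that $f$ is symmetric, positive and of class $C^1$, and that $M^l(\theta)\neq0$ for all $l$. Then the efficient score $\tilde\ell$ for $\theta$ is the projection, in $L^2(g)$, of the ordinary score onto the closed span of $(\psi_l(\cdot,\theta))_{l\geq1}$. The efficient information $\mathcal I=\E(\tilde\ell\tilde\ell^\top)$ is invertible. Up to numbering and a half-turn,
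\[
\sqrt n(\tilde\theta_n-\theta)=\frac1{\sqrt n}\sum_{i=1}^n\mathcal I^{-1}\tilde\ell(X_i)+o_P(1)\overset{d}{\longrightarrow}\mathcal N(0,\mathcal I^{-1}).
\]
\end{theorem}

Thus $\tilde\theta_n$ is regular and efficient \citep[Lemma 25.23]{vdV}.

\section{Nonparametric part}

We use the norm $\|\phi\|_2^2=\sum_l|\phi^{\star l}|^2$ and the loss
\[
\mathcal L(\hat f,f)=\min\big(\|\hat f-f\|_2^2,\ \|\hat f-f_\pi\|_2^2\big).
\]
For $s>1$, let $\mathcal F(s,R)$ be the set of symmetric densities that satisfy Assumption~\ref{A2} and $\sum_l(1+l^2)^s|f^{\star l}|^2\leq R^2$. We assume that it contains a positive trigonometric polynomial $f_0$ for which the last inequality is strict. For any $\gamma<1$, this is true when $R$ is large enough.

The coefficients $M^l(\theta)$ need not be bounded away from zero, so we use block thresholding \citep[see][]{Cai} with thresholds that follow the estimated divisors. Compute $\hat\theta_n$ on one half of the sample and $\widehat{g^{\star l}}$ on the other half. For each $j\geq0$ with $2^j\leq n^{1/3}$, put $I_j=\{2^j,\dots,2^{j+1}-1\}$ and
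\[
\hat V_j=\sum_{l\in I_j}|M^l(\hat\theta_n)|^{-2},\qquad\hat U_j=\max_{l\in I_j}|M^l(\hat\theta_n)|^{-2},\qquad\sigma_j^2=\lambda\,\frac{\hat V_j+\hat U_j\log n}{n}.
\]
Keep the block $\big(\widehat{g^{\star l}}/M^l(\hat\theta_n)\big)_{l\in I_j}$ if it is well defined and its Euclidean norm exceeds $2\sigma_j$. Set all other coefficients of positive order to zero. Let $\hat f$ be the real function of integral one with these coefficients, projected onto the ball $\{\|\cdot\|_2\leq R\}$. The constant $\lambda$ is taken large enough in terms of $R,w,\Delta,\gamma$. The estimator does not use $s$.

\begin{theorem}\label{th:np}
Fix $s>1$ and weights $p_j\geq w$. Below, $\inf_{\tilde f}$ ranges over all estimators, including those that know $\theta$, and the constants do not depend on $n$.
\begin{enumerate}
\item Suppose that $\max_jp_j>1/2$. For every $\alpha$ with $\sep(\alpha)\geq\Delta$ and all large $n$,
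\[
c\,n^{-\frac{2s}{2s+1}}\leq\inf_{\tilde f}\sup_{f\in\mathcal F(s,R)}\E\mathcal L(\tilde f,f)\leq\sup_{f\in\mathcal F(s,R)}\E\mathcal L(\hat f,f)\leq C\,n^{-\frac{2s}{2s+1}} .
\]
\item Suppose that $\max_jp_j<1/2$ and that no subset of the weights sums to $1/2$. For almost every $\alpha$ and all large $n$,
\[
\inf_{\tilde f}\sup_{f\in\mathcal F(s,R)}\E\mathcal L(\tilde f,f)\geq c\Big(\frac{\log n}n\Big)^{\frac{2s}{2s+1}} .
\]
Conversely, let $\beta>0$. For every large $n$ there is a set $\mathcal E_n\subset(\S^1)^k$, of uniform probability at most $\beta$, such that all $\alpha\notin\mathcal E_n$ with $\sep(\alpha)\geq\Delta$ satisfy
\[
\sup_{f\in\mathcal F(s,R)}\E\mathcal L(\hat f,f)\leq C_\beta\Big(\frac{\log n}n\Big)^{\frac{2s}{2s+1}} .
\]
\end{enumerate}
\end{theorem}

With two components of unequal weights, one weight always exceeds $1/2$. This is why \citet{LP} obtain the rate of direct observations. The second case shows that this rate is generally out of reach for $k\geq3$. The loss comes from the mixing itself and not from the estimation of $\theta$. Note that the exceptional set in the last statement depends on $n$.

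\section{Euclidean data}

Now let the observations have law $\mu*F$ on $\R^d$, where $\mu=\sum_{j=1}^kp_j\delta_{\alpha_j}$ and $F$ is any probability measure invariant under $x\mapsto-x$. We require no density, no moment and no rotational invariance. Define $\sep(\alpha)$ by \eqref{sep} with the Euclidean norm, and let $F^\star$ be the characteristic function of $F$.

\begin{theorem}\label{th:Rd}
\begin{enumerate}
\item Assume $\sep(\alpha)>0$. If $\mu*F=\nu*\tilde F$, with $\nu$ supported on at most $k$ points and $\tilde F$ symmetric, then $\nu=\mu$ and $\tilde F=F$.
\item Let Assumption~\ref{A1} hold, with $\max_j|\alpha_j|\leq1$. Let $\beta\in(0,1)$ and $H=(d/(w\Delta\beta))^C$, where $C$ is a large numerical constant. Assume that $|F^\star(t)|\geq\gamma$ for $|t|\leq H$ and that $n\geq H\gamma^{-2}$. There is a randomized algorithm using at most $Hn$ operations which, with probability at least $1-\beta$, returns $k$ and all weights and centers with error at most $H/(\gamma\sqrt n)$.
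\end{enumerate}
\end{theorem}

For $d=1$, the first statement confines the nonidentifiable parameters with positive weights to finitely many explicit hyperplanes. This proves the conjecture of \citet[Section 2]{HWH}. We do not claim that the constant $16$ in \eqref{sep} is the best possible: for $k=3$, their Corollary~1 corresponds to the constant $8$.

\section{Proofs}

In Sections~\ref{s:id} and~\ref{s:ext} the ambient group is $\S^1$ or $\R^d$. We treat exact and approximate compatibility together. Let $\delta,\zeta\geq0$, and let $K$ be an even measurable function with values in $[0,1]$, such that
\begin{equation}\label{Kgen}
K(0)=1,\qquad K(x)\leq\zeta\ \text{ for }|x|>\delta,\qquad19\delta<\sep(\alpha).
\end{equation}
For a probability measure $\nu$, put
\[
\rho=\nu*\mu^-,\qquad D(\nu)=\sup_x|K*\rho(x)-K*\rho(-x)|.
\]
The \emph{exact case} is $K=\mathbf 1_{\{0\}}$ and $\delta=\zeta=0$. In that case $D(\nu)=0$ for every compatible $\nu$. We denote by $E=\{e_1,\dots,e_k\}$ the canonical basis of $\Z^k$, and we keep the notation $A=\{\alpha_1,\dots,\alpha_k\}$.

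\subsection{Proof of Theorem~\ref{th:id} (identifiability)}\label{s:id}

We start with a statement about supports.

\begin{lemma}\label{rigid}
Let $B$ be a nonempty set of at most $k$ points. Assume that for each $b\in B$ and each $i$ there exist $b'\in B$ and $j$ with $|b+b'-\alpha_i-\alpha_j|\leq\delta$. Then $B=\{b_1,\dots,b_k\}$, with $|b_i-\alpha_i-\tau|\leq9\delta$ for all $i$, for some $\tau$ such that $2\tau=0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: a graph of small radius.} Take two copies $B^+,B^-$ of $B$. Join $b\in B^+$ to $b'\in B^-$ when $|b+b'-\alpha_i-\alpha_j|\leq\delta$ for some $i,j$, and give this edge the label $e_i+e_j$. The label is unique because $2\delta<\sep(\alpha)$. The labels at any vertex involve all $k$ indices, so all degrees are at least $k/2$.

Let $o$ be a vertex of maximal degree. By symmetry we may take $o\in B^+$. We claim that the connected component of $o$ lies within graph distance $4$ of $o$. Otherwise there is a geodesic $o,x_1,\dots,x_5$. Each neighbor $b$ of $x_5$ is at distance at least $4$ from $o$, so $b$ and $o$ have disjoint neighborhoods in $B^-$. Since $|B^-|\leq k$, these two neighborhoods have exactly $k/2$ elements each and partition $B^-$. Now $x_3$ is not adjacent to $o$, so it is adjacent to every such $b$. It is also adjacent to $x_2$. Hence $\deg x_3>k/2=\deg o$, a contradiction.

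\textbf{Step 2: lifting to $\Z^k$.} Take a breadth-first spanning tree of this component, rooted at $o$. Define $z(o)=0$, and define $z(b)\in\Z^k$ by requiring that $z(b)+z(b')$ equal the label on each tree edge $bb'$. The coordinates of $z(b)$ sum to $0$ on $B^+$ and to $2$ on $B^-$. If $b\in B^\pm$ has depth $h$, then by induction
\begin{equation}\label{lift}
\|z(b)\|_1\leq2h,\qquad|b\mp o-z(b)\cdot\alpha|\leq h\delta .
\end{equation}
Consider any edge $bb'$ of the component, with label $e_i+e_j$. The depths of its ends add up to at most $7$. So the vector $z=z(b)+z(b')-e_i-e_j$ has zero sum, $\|z\|_1\leq16$ and $|z\cdot\alpha|\leq8\delta$. By \eqref{sep}, $z=0$.

Let $Z^+,Z^-\subset\Z^k$ be the images of the two sides of the component. Each has at most $k$ elements. Since the labels at each vertex involve all indices, we obtain the exact equality of sets
\[
Z^+-E=E-Z^- .
\]

\textbf{Step 3: convexity.} For $u\in\R^k$ let $h^\pm(u)=\max_{z\in Z^\pm}u\cdot z$. The last equality gives
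\begin{equation}\label{support}
h^+(u)=\max_iu_i+\min_iu_i+h^-(-u).
\end{equation}
For $z\in Z^+$, let $O_z$ be the open convex set of those $u$ for which $z$ is the unique maximizer in $h^+(u)$. Let $\mathcal C_i=\{u:u_i>u_j\text{ for all }j\neq i\}$.

Suppose that $O_z$ contains a point whose largest coordinate is attained twice. Since $k\geq3$, we may lower another coordinate slightly and assume that the smallest coordinate is attained once. Near this point, \eqref{support} shows that the sum of the two convex functions $\max_iu_i$ and $h^-(-u)$ is linear. Both must then be affine there, which is false for the first one. Therefore $O_z\subset\bigcup_i\mathcal C_i$, and by connectedness each $O_z$ lies in a single $\mathcal C_i$.

The union of the $O_z$ is dense and $|Z^+|\leq k$. It follows that $Z^+=\{z_1^+,\dots,z_k^+\}$ has exactly $k$ elements, with $h^+(u)=u\cdot z_i^+$ on $\mathcal C_i$. The same holds for $Z^-$. Applying \eqref{support} on the nonempty open set $\mathcal C_i\cap(-\mathcal C_j)$ gives
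\[
z_i^+-e_i=e_j-z_j^-\qquad(i\neq j).
\]
Since $k\geq3$, the vector $z_i^+-e_i$ does not depend on $i$. By \eqref{lift}, there is $t$ such that $B=\{b_1,\dots,b_k\}$ with $|b_i-\alpha_i-t|\leq4\delta$.

\textbf{Step 4: the translation.} The hypothesis now implies that for all $i,i'$ there are $j,j'$ with
\[
|2t+\alpha_i+\alpha_j-\alpha_{i'}-\alpha_{j'}|\leq9\delta .
\]
The choice $i=i'$ provides indices $a,c$ with $|2t-\alpha_a+\alpha_c|\leq9\delta$. The choice $(i,i')=(a,c)$ then gives $|2\alpha_a-2\alpha_c+\alpha_j-\alpha_{j'}|\leq18\delta$. If $a\neq c$, the vector $2e_a-2e_c+e_j-e_{j'}$ is nonzero, which contradicts \eqref{Kgen}. Thus $|2t|\leq9\delta$, and $t$ is within $9\delta/2$ of some $\tau$ with $2\tau=0$.
\end{proof}

\begin{lemma}\label{stable}
Let $\nu$ be supported on at most $k$ points, with weights $q_i$ such that $(\min q_i)(\min p_j)>D(\nu)+\zeta$. Then $\nu$ has $k$ atoms. After numbering them and translating $\nu$ by some $\tau$ with $2\tau=0$, they can be written $\alpha_i+x_i$ with $|x_i|\leq9\delta$. Moreover, for $i\neq j$,
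\[
|q_i-p_i|\leq k(D(\nu)+\zeta),\qquad(q_ip_j+q_jp_i)\big(1-K(x_i+x_j)\big)\leq2(D(\nu)+\zeta).
\]
\end{lemma}

\begin{proof}
If $b$ is an atom of $\nu$, then $K*\rho(b-\alpha_i)>D(\nu)+\zeta$, so $K*\rho(\alpha_i-b)>\zeta$. Hence some atom $b'-\alpha_j$ of $\rho$ lies within $\delta$ of $\alpha_i-b$, and Lemma~\ref{rigid} applies. Since $\tau=-\tau$, the translation does not change $D(\nu)$.

Let $i\neq j$ and $x=\alpha_i+x_i-\alpha_j$. Since $\sep(\alpha)-18\delta>\delta$, the only atom of $\rho$ within $\delta$ of $x$ is $x$ itself, of mass $q_ip_j$. Likewise, the only atom that can lie within $\delta$ of $-x$ is $\alpha_j+x_j-\alpha_i$, of mass $q_jp_i$. The other atoms contribute between $0$ and $\zeta$ to each of $K*\rho(\pm x)$. Therefore
\[
|q_ip_j-q_jp_iK(x_i+x_j)|\leq D(\nu)+\zeta .
\]
Adding the same inequality with $i$ and $j$ exchanged gives the second bound. The two inequalities also imply $|q_ip_j-q_jp_i|\leq D(\nu)+\zeta$, because $K\leq1$. Summing over $j$ gives the first bound.
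\end{proof}

Under the assumptions of Theorem~\ref{th:id}, $\mu^{\star l}$ is a real multiple of $\nu^{\star l}$ for $|l|\leq k^2$. So $\rho^{\star l}=\nu^{\star l}\overline{\mu^{\star l}}$ is real for these $l$. The signed measure $\rho-\rho^-$ has at most $2k^2$ atoms and $2k^2+1$ consecutive vanishing Fourier coefficients. By invertibility of Vandermonde matrices, it is zero. Lemma~\ref{stable}, in the exact case, gives $\nu\in\{\mu,\mu_\pi\}$. The last assertion follows by dividing by $M^l(\theta)$. \qed

\subsection{Proof of Theorem~\ref{th:ext} (extremal property)}\label{s:ext}

\begin{lemma}\label{dual}
Let $p_1\geq\dots\geq p_k$, and let $\nu$ be any probability measure. Put $v_j=K*\nu(\alpha_j)$ and
\[
P=p_1+p_2+p_3,\qquad V=v_1+v_2+v_3,\qquad W=v_1+\dots+v_k .
\]
Then, for all $a\neq j$,
\begin{equation}\label{pair}
p_jv_a\leq p_av_j+\sum_{i\neq a}p_i\,K*\nu(\alpha_i+\alpha_j-\alpha_a)+D(\nu),
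\end{equation}
and
\begin{equation}\label{gap}
p_3(1-W)\leq P-V+3kD(\nu)+3k^2\zeta .
\end{equation}
\end{lemma}

\begin{proof}
We have $K*\rho(x)=\sum_ip_i\,K*\nu(x+\alpha_i)$, and all terms are nonnegative. At $x=\alpha_a-\alpha_j$, keep only the term $i=j$. At $-x$, isolate the term $i=a$. Comparing the two values gives \eqref{pair}.

Let $Y$ be the set of points $\alpha_i+\alpha_j-\alpha_a$ with $a\leq3<j$ and $i\neq a$. The vector $e_i+e_j-e_a$ determines both $a$ and the unordered pair $\{i,j\}$, and it is not in $E$. By \eqref{sep}, distinct vectors give points at distance more than $2\delta$ from each other and from $A$. As $|A\cup Y|\leq3k^2$, we get $\sum_{y\in A\cup Y}K(x-y)\leq1+3k^2\zeta$ for every $x$. Integrating against $\nu$,
\[
\sum_{y\in Y}K*\nu(y)\leq1+3k^2\zeta-W .
\]

Now sum \eqref{pair} over $a\leq3<j$. A given $y\in Y$ arises at most twice, by exchanging two distinct indices $i$ and $j$. Its total coefficient is therefore at most $p_1+p_2=P-p_3$. On the other hand, each $v_j$ with $j>3$ receives the coefficient $P$. This gap is the reason for using three atoms. We obtain
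\[
(1-P)V\leq P(W-V)+(P-p_3)(1+3k^2\zeta-W)+3kD(\nu),
\]
which implies \eqref{gap}.
\end{proof}

In the exact case, \eqref{gap} is the inequality of Theorem~\ref{th:ext}. If $\nu(T)=\mu(T)$, then $\nu$ is carried by $A$. Inequality \eqref{pair} becomes $p_jv_a\leq p_av_j$ for all $a\neq j$. So $v$ is proportional to $p$, and $\nu=\mu$. \qed

\subsection{Proof of Theorem~\ref{th:main} (estimation in polynomial time)}

From now on $K$ is the kernel \eqref{kernel}, $\zeta=4^{2-r}$ and $\delta=\Delta/20$. We write $a\lesssim b$ if $a\leq C(L/w)^Cb$ for a numerical constant $C$ that does not depend on $C_0$. Recall that $L/w\leq127Qr$ and $r\geq C_0\log Q\geq C_0$. Hence, for any given $c,C>0$, we have $C(L/w)^C\zeta^c\leq1$ once $C_0$ is large enough, uniformly in $w$ and $\Delta$. We use this finitely many times, and this fixes $C_0$.

\paragraph{Running time.} We have $|\mathcal G|\leq Q^C$. There are $|\mathcal G|^3$ linear programs, each with $|\mathcal G|$ nonnegative variables and $2L+1$ further constraints. Their coefficients may be rounded to precision $\zeta$, which only changes numerical constants below. They are then solved in polynomial time \citep{Khachiyan}. The other steps clearly fit within the stated bound.

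\paragraph{The kernel.} We have $\Phi(x)=\sum_{|l|\leq m}\frac{m+1-|l|}{(m+1)^2}e^{ilx}$. So $K(x)=\sum_{|l|\leq L}\kappa_le^{ilx}$, with $\kappa_l=\kappa_{-l}\geq0$ and $\sum\kappa_l=1$. In particular $|\Phi'|\leq m$, $|\Phi''|\leq m^2$ and $|K'|\leq L$. For $|x|\geq\delta$ we have $\Phi(x)\leq(\pi/(m\delta))^2\leq1/4$. Therefore
\begin{equation}\label{tails}
K(x)\leq\zeta,\qquad|K'(x)|\leq L\zeta,\qquad|K''(x)|\leq L^2\zeta\qquad(|x|\geq\delta),
\end{equation}
and \eqref{Kgen} holds. Keeping only the terms $l=\pm1$ in $1-\Phi$, we also get
\begin{equation}\label{curv}
1-K(x)\geq1-\Phi(x)\geq\frac{|x|^2}{\pi^2m},\qquad\text{hence}\qquad-K''(0)\geq\frac2{\pi^2m}.
\end{equation}
Finally, for any real measure $\rho$,
\begin{equation}\label{odd}
K*\rho(x)-K*\rho(-x)=-2\sum_{|l|\leq L}\kappa_l\,\Im(\rho^{\star l})\sin(lx).
\end{equation}

The next lemma is a quantitative form of local identifiability.

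\begin{lemma}\label{jac}
Under Assumption~\ref{A1}, every $h=(u,v)\in\R^k\times\R^k$ with $\sum u_i=0$ satisfies
\[
\|h\|\lesssim G(h):=\max_{1\leq l\leq L}\Big|\Im\Big(\big(\dot M^l(\theta)h\big)\,\overline{M^l(\theta)}\Big)\Big| .
\]
\end{lemma}

\begin{proof}
Let $\nu_t=\sum_i(p_i+tu_i)\delta_{\alpha_i+tv_i}$. The derivative of $K*\nu_t*\mu^-(x)$ at $t=0$ is
\[
\phi(x)=\sum_{i,j}p_j\big[u_iK(x-\alpha_i+\alpha_j)-p_iv_iK'(x-\alpha_i+\alpha_j)\big].
\]
By \eqref{odd}, $|\phi(x)-\phi(-x)|\leq2G(h)$ and $|\phi'(x)+\phi'(-x)|\leq2LG(h)$. Evaluate these at $x=\alpha_i-\alpha_j$, with $i\neq j$. Using \eqref{tails} and $K'(0)=0$, we get
\[
|p_ju_i-p_iu_j|+|K''(0)|\,p_ip_j\,|v_i+v_j|\lesssim G(h)+\zeta\|h\| .
\]
Now $u_i=\sum_j(p_ju_i-p_iu_j)$. Also, for three distinct indices $i,j,a$,
\[
2v_i=(v_i+v_j)+(v_i+v_a)-(v_j+v_a).
\]
With \eqref{curv}, this gives $\|h\|\lesssim G(h)+\zeta\|h\|$. The last term is absorbed by the left-hand side.
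\end{proof}

\paragraph{Step 0: sampling error.} Let $\xi=\gamma^{-1}\max_{1\leq l\leq L}|\widehat{g^{\star l}}-g^{\star l}|$. By Hoeffding's inequality, with probability at least $1-\beta$,
\begin{equation}\label{hoeff}
\xi\leq\frac2\gamma\sqrt{\frac{\log(4L/\beta)}n}\leq\zeta ,
\end{equation}
where the second inequality comes from the condition on $n$. The rest of the proof is deterministic, on this event.

Let $c_l=f^{\star l}/(|\widehat{g^{\star l}}|+\gamma)$. The denominator is at most $|f^{\star l}|+2\gamma\leq3|f^{\star l}|$. So
\begin{equation}\label{y}
c_l\in\R,\qquad|c_l|\geq1/3,\qquad|y_l-c_l\mu^{\star l}|\leq\xi,\qquad|y_l|\leq1 .
\end{equation}
Together with \eqref{odd}, this shows that for all probability measures $\nu,\nu'$,
\begin{gather}
S_n(\mu)\leq\xi,\qquad D(\nu)\leq6\,(S_n(\nu)+\xi),\label{S1}\\
|S_n(\nu)-S_n(\nu')|\leq\max_{1\leq l\leq L}|\nu^{\star l}-\nu'^{\star l}|.\label{S2}
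\end{gather}

\paragraph{Step 1: one linear program finds $\mu$.} Order the weights decreasingly. Let $t_j$ be a grid point nearest to $\alpha_j$, so that $|t_j-\alpha_j|\leq\zeta/L$. By \eqref{S1} and \eqref{S2}, the measure $\sum_jp_j\delta_{t_j}$ has contrast at most $2\zeta$, so it is feasible. For the triple $(t_1,t_2,t_3)$, its objective value is at least $P$.

Let $\nu$ be any solution of the program for this triple, and use the notation of Lemma~\ref{dual}. Since $|K'|\leq L$, we have $V\geq P-3\zeta$. By \eqref{S1}, $D(\nu)\lesssim\zeta$. Hence \eqref{gap} gives $1-W\lesssim\zeta$.

Let $\mathcal O$ be the set of points at distance more than $\varepsilon$ from $A$. By \eqref{tails} and \eqref{curv},
\[
\sum_jK(x-\alpha_j)\leq1+k\zeta-\frac{\varepsilon^2}{\pi^2m}\mathbf 1_{\mathcal O}(x).
\]
Integrating against $\nu$ gives $\nu(\mathcal O)\lesssim\zeta/\varepsilon^2=\varepsilon^2$. In particular $\nu(\mathcal O)\leq\varepsilon$.

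Let $q_j=\nu([\alpha_j-\varepsilon,\alpha_j+\varepsilon])$. Then $|v_j-q_j|\lesssim\varepsilon$. The points $\alpha_i+\alpha_j-\alpha_a$ in \eqref{pair} are at distance at least $\Delta$ from $A$, so $K*\nu\leq\zeta+\varepsilon$ at these points. Thus \eqref{pair}, applied in both directions, gives $|p_jq_a-p_aq_j|\lesssim\varepsilon$. Summing over $j$ and using $1-\varepsilon\leq\sum_jq_j\leq1$, we obtain
\[
|q_a-p_a|\lesssim\varepsilon\qquad(1\leq a\leq k).
\]

\paragraph{Step 2: rounding.} For this $\nu$, each $t_j$ is heavy, because $|t_j-\alpha_j|\leq\varepsilon$ and $q_j\geq w/2$. Each heavy point is within $3\varepsilon$ of $A$, because $\nu(\mathcal O)<w/2$. Since $\Delta>12\varepsilon$, exactly one point is chosen near each $\alpha_j$. It receives a mass between $q_j$ and $q_j+\varepsilon$. So $\nu'$ has $k$ atoms, and $S_n(\nu')\lesssim\varepsilon$ by \eqref{S1} and \eqref{S2}. In particular, $\nu'$ passes the test $S_n(\nu')\leq\sqrt\varepsilon$.

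\paragraph{Step 3: selection.} The selected measure may come from another triple. However, by Step~2 it has at most $k$ atoms. Its weights are at least $w/2$, and by \eqref{S1} it satisfies $D\lesssim\sqrt\varepsilon=\zeta^{1/8}$. Lemma~\ref{stable} therefore applies. With \eqref{curv}, it gives $\hat k=k$, errors $\lesssim\zeta^{1/8}$ on the weights, and $|x_i+x_j|\lesssim\zeta^{1/16}$ for $i\neq j$. Here the $x_i$ can be regarded as real numbers, since $|x_i|\leq9\delta<1/2$. Using three indices as in Lemma~\ref{jac}, we get $|x_i|\lesssim\zeta^{1/16}$.

The pair $(\mu_\pi,f_\pi)$ satisfies the same assumptions as $(\mu,f)$ and gives the same $g$. So we may assume $\tau=0$. With a suitable numbering and suitable real representatives of the angles,
\[
\|\vartheta^{(0)}-\theta\|\lesssim\zeta^{1/16}.
\]

\paragraph{Step 4: refinement.} By \eqref{y}, $\|\Psi(\theta)\|\leq\sqrt L\,\xi$ and $G(h)\lesssim\|\dot\Psi(\theta)h\|+\xi\|h\|$. Since $\xi\leq\zeta$, Lemma~\ref{jac} shows that the smallest singular value $\sigma$ of $\dot\Psi(\theta)$ satisfies $1/\sigma\lesssim1$.

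Let $\mathcal B$ be the ball of center $\theta$ and radius $\zeta^{1/20}$. It contains $\vartheta^{(0)}$. The second derivatives of $\Psi$ are $\lesssim1$ on $\mathcal B$. Hence $\|\dot\Psi(\vartheta)-J\|\leq\sigma/4$ on $\mathcal B$. It follows that $J^+J=\mathrm{Id}$ and $\|J^+\|\leq2/\sigma$. Now
\[
\vartheta^{(t+1)}-\theta=J^+\big[J(\vartheta^{(t)}-\theta)-\Psi(\vartheta^{(t)})+\Psi(\theta)\big]-J^+\Psi(\theta).
\]
So, if $\vartheta^{(t)}\in\mathcal B$,
\[
\|\vartheta^{(t+1)}-\theta\|\leq\tfrac12\|\vartheta^{(t)}-\theta\|+2\sqrt L\,\xi/\sigma .
\]
The last term is $\lesssim\zeta$, so the iterates stay in $\mathcal B$. After $\lceil\log_2n\rceil$ iterations, $\|\hat\theta_n-\theta\|\lesssim\xi+1/n$. We conclude with \eqref{hoeff}. \qed

\subsection{Proof of Theorem~\ref{th:eff} (efficiency)}

\paragraph{The efficient score.} Let $\mathcal H$ be the closed span of the $\psi_l(\cdot,\theta)$ in $L^2(g)$. Since $g$ is continuous and positive, the norms of $L^2(g)$ and $L^2(dx)$ are equivalent.

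Every score for $f$ has the form $(\mu*\phi)/g$, with $\phi$ even and of integral zero. For any even $\phi$,
\begin{equation}\label{orth}
\int\psi_l\,(\mu*\phi)=\Im\big(|M^l(\theta)|^2\phi^{\star l}\big)=0 .
\end{equation}
So the $\psi_l$ are centered, and they are orthogonal to these scores.

Conversely, the paths $f+t\cos(l\,\cdot)$ have scores $\Re(e^{ilx}M^l(\theta))/g(x)$. Since $M^l(\theta)\neq0$, the real and imaginary parts of $e^{ilx}M^l(\theta)$, $l\geq1$, form with the constant function an orthogonal basis of $L^2(dx)$. A centered function orthogonal in $L^2(g)$ to all these scores therefore belongs to $\mathcal H$. Thus $\mathcal H$ is the orthogonal complement of the nuisance tangent space among centered functions, which proves the first assertion.

Let $\ell$ be the ordinary score and $\Gamma=\E\dot\psi$. Differentiating the identity $\E_\theta\psi(X,\theta)=0$ gives $\Gamma=-\E(\psi\ell^\top)$. If $h^\top\tilde\ell=0$, then $h^\top\ell$ is orthogonal to every $\psi_l$. Hence, for all $l$,
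\[
0=\E(\dot\psi_l)h=f^{\star l}\,\Im\big((\dot M^l(\theta)h)\overline{M^l(\theta)}\big).
\]
Assumption~\ref{A2} and Lemma~\ref{jac} give $h=0$. So $\mathcal I$ is invertible.

\paragraph{The expansion.} Let $\Omega=\E(\psi\psi^\top)+N^{-1}\mathrm{Id}$ and $\ell_n=-\Gamma^\top\Omega^{-1}\psi$, both at $\theta$. The $i$th coordinate of $\ell_n$ is $a^\top\psi$, where $a\in\R^N$ minimizes $\E(\ell_i-a^\top\psi)^2+\|a\|^2/N$. By comparison with fixed finite combinations of the $\psi_l$, this minimum tends to the squared distance from $\ell_i$ to $\mathcal H$. By Pythagoras' theorem, $\ell_n\to\tilde\ell$ in $L^2(g)$. Consequently
\[
\mathcal I_n:=\Gamma^\top\Omega^{-1}\Gamma=\E(\ell_n\ell^\top)\longrightarrow\mathcal I .
\]

By Theorem~\ref{th:main}, $\hat\theta_n-\theta=O_P(n^{-1/2})$. The vector $\psi$ and its first two derivatives are $O(N^C)$, and both $\|\Omega^{-1}\|$ and $\|\hat\Omega^{-1}\|$ are at most $N$. So $\hat\Gamma-\Gamma$ and $\hat\Omega^{-1}-\Omega^{-1}$ are $O_P(N^Cn^{-1/2})$. Taylor's formula gives
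\[
\bar\psi=\frac1n\sum_{i=1}^n\psi(X_i,\theta)+\hat\Gamma(\hat\theta_n-\theta)+O_P(N^C/n).
\]
Substituting this in the definition of $\tilde\theta_n$, we get
\[
\tilde\theta_n-\theta=\mathcal I_n^{-1}\,\frac1n\sum_{i=1}^n\ell_n(X_i)+O_P(N^C/n).
\]
The variable $\ell_n-\tilde\ell$ is centered and tends to zero in $L^2(g)$, so the result follows. \qed

\subsection{Proof of Theorem~\ref{th:np} (nonparametric estimation)}

Here the constants may depend on the fixed quantities of the theorem. We write $M^l=M^l(\theta)$, and $\P_\alpha,\E_\alpha$ refer to the uniform law of $\alpha$.

\paragraph{Small divisors.} Consider case 2. The differential of $\alpha\mapsto\sum_jp_je^{-i\alpha_j}$ has rank less than two only if the $e^{i\alpha_j}$ are all equal up to sign. The value then has modulus $|\sum\pm p_j|\neq0$. So $0$ is a regular value. It is attained, since there is a plane polygon with sides $p_j$ when $\max p_j<1/2$. Moreover, $l\alpha$ is uniform when $\alpha$ is. By the submersion theorem and compactness,
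\begin{equation}\label{ball}
c_1t^2\leq\P_\alpha(|M^l|\leq t)\leq c_2t^2\qquad(0<t\leq1,\ l\geq1).
\end{equation}

\paragraph{Upper bounds.} Apply Theorem~\ref{th:main} with $\beta=1/n$, and replace $(\mu,f)$ by $(\mu_\pi,f_\pi)$ if necessary. With probability at least $1-1/n$,
\begin{equation}\label{plug}
|M^l(\hat\theta_n)-M^l|\leq Cl\sqrt{\log n/n}\qquad\text{for all }l\geq1 .
\end{equation}
Condition on the first half of the sample and write
\[
\frac{\widehat{g^{\star l}}}{M^l(\hat\theta_n)}-f^{\star l}=\frac{\widehat{g^{\star l}}-g^{\star l}}{M^l(\hat\theta_n)}+f^{\star l}\,\frac{M^l-M^l(\hat\theta_n)}{M^l(\hat\theta_n)} .
\]
On $I_j$, the second term has squared norm at most $CR^2\hat U_j\log n/n$.

For the first term we use Talagrand's inequality \citep{Bousquet} in the following form. Let $\bar Y$ be the mean of $n$ independent copies of a centered vector $Y$, with $\|Y\|\leq b$ and $\E\langle t,Y\rangle^2\leq v$ for all unit vectors $t$. Then, with probability at least $1-e^{-x}$,
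\[
\|\bar Y\|\leq C\Big(\sqrt{\E\|Y\|^2/n}+\sqrt{vx/n}+bx/n\Big).
\]
Here $\E\|Y\|^2\leq\hat V_j$ and $b=2\hat V_j^{1/2}$. By Parseval's identity we may take $v=2\pi\|g\|_\infty\hat U_j\leq2R\hat U_j$. Choose $x=2\log n$. If $\lambda$ is large enough, then with probability at least $1-C/n$ the error on every block has norm at most $\sigma_j$.

On this event, let $b_j$ be the norm of $(f^{\star l})_{l\in I_j}$. A block that is kept has $b_j>\sigma_j$, and a block that is discarded has $b_j\leq3\sigma_j$. So the error after thresholding is at most $\min(b_j,3\sigma_j)$. For every $N=2^J\leq n^{1/3}$, we obtain
\begin{equation}\label{oracle}
\mathcal L(\hat f,f)\leq18\sum_{j<J}\sigma_j^2+R^2N^{-2s}.
\end{equation}
Outside this event the loss is at most $4R^2$, which contributes $O(1/n)$ to the risk.

In case 1, take $N$ of order $n^{1/(2s+1)}$. We have $|M^l|\geq2\max p_j-1>0$. By \eqref{plug}, for $n$ large,
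\begin{equation}\label{half}
|M^l(\hat\theta_n)|\geq|M^l|/2\qquad(1\leq l<N).
\end{equation}
So $\sum_{j<J}\sigma_j^2\leq C(N+\log^2n)/n$, and \eqref{oracle} gives the result.

In case 2, take $N$ of order $(n/\log n)^{1/(2s+1)}$. Let $U_j=\max_{I_j}|M^l|^{-2}$ and $B\geq1$. By \eqref{ball} and a union bound,
\[
\P_\alpha\big(U_j>B\sqrt{2^jN}\text{ for some }j<J\big)\leq3c_2/B .
\]
Also by \eqref{ball}, $\E_\alpha\min(|M^l|^{-2},BN)\leq1+c_2\log(BN)$. Choose $B$ large and apply Markov's inequality. Outside a set $\mathcal E_n$ of probability at most $\beta$, we get
\[
\sum_{j<J}U_j\leq C_\beta N,\qquad\sum_{1\leq l<N}|M^l|^{-2}\leq C_\beta N\log n .
\]
In particular $|M^l|\geq(C_\beta N)^{-1/2}$ for $l<N$. Since $s>1$, we have $N^3\log n/n\to0$, so \eqref{half} holds again for $n$ large. Hence $\sum_{j<J}\sigma_j^2\leq C_\beta N\log n/n$, and \eqref{oracle} gives the result.

\paragraph{Lower bounds.} Let $N$ be a power of two and let $\Lambda$ be the set of even integers in $(N,2N]$. Put $V_N=N/2$ in case 1, and $V_N=c_3N\log N$ in case 2, with $c_3$ small. We claim that, for all large $N$, there are numbers $v_l$ such that
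\begin{equation}\label{vl}
0\leq v_l,\qquad v_l|M^l|^2\leq1,\qquad\sum_{l\in\Lambda}v_l=V_N .
\end{equation}
In case 1, take $v_l=1$. In case 2 the claim is for almost every $\alpha$, and we prove it by a second moment argument.

Let $t=N^{-1/8}$ and $\varphi(\alpha)=(|M^1|^2+t^2)^{-1}$. By \eqref{ball}, $\E_\alpha\varphi\geq c\log N$. Also $\|\nabla\varphi\|_\infty\leq Ct^{-3}$. Denote by $\varphi_z$, $z\in\Z^k$, the Fourier coefficients of $\varphi$. For every integer $a\geq1$,
\[
\sum_{z\neq0}|\varphi_{az}|^2\leq a^{-2}\,\E_\alpha\|\nabla\varphi\|^2\leq Ct^{-6}a^{-2}.
\]
If $l/l'=a/b$ in lowest terms, the Cauchy--Schwarz inequality gives
\[
\big|\mathrm{Cov}_\alpha(\varphi(l\alpha),\varphi(l'\alpha))\big|=\Big|\sum_{z\neq0}\varphi_{bz}\overline{\varphi_{az}}\Big|\leq\frac{Ct^{-6}}{ab}.
\]
Each pair $(a,b)$ comes from at most $2N/\sqrt{ab}$ pairs $(l,l')\in\Lambda^2$. So $\sum_{l\in\Lambda}\varphi(l\alpha)$ has variance at most $CNt^{-6}=CN^{7/4}$. Its mean is at least $2V_N$ if $c_3$ is small. By Chebyshev's inequality and the Borel--Cantelli lemma along the powers of two, this sum is almost surely at least $V_N$ for all large $N$. Scaling down the numbers $\varphi(l\alpha)$ gives \eqref{vl}.

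Now take $N$ of order $n^{1/(2s+1)}$ in case 1, and of order $(n/\log n)^{1/(2s+1)}$ in case 2. Then $V_N/n$ is of order $N^{-2s}$. For $\omega\in\{-1,1\}^\Lambda$, set
\[
f_\omega(x)=f_0(x)+\frac1\pi\sum_{l\in\Lambda}\omega_la_l\cos(lx),\qquad a_l=\sqrt{c_4v_l/n}.
\]
For $n$ large, the perturbation involves only frequencies above $L$ and above the degree of $f_0$. It adds at most $Cc_4$ to the squared Sobolev norm, and its supremum norm is $O(N^{1/2-s})$. So, for $c_4$ small and $n$ large, all $f_\omega$ belong to $\mathcal F(s,R)$ and are bounded below by a positive constant.

If $\omega$ and $\omega'$ differ only at $l$, the $\chi^2$ divergence between $\mu*f_\omega$ and $\mu*f_{\omega'}$ is at most $Ca_l^2|M^l|^2\leq Cc_4/n$. For $c_4$ small, the laws of the two samples are then at total variation distance at most $1/2$. Since the frequencies in $\Lambda$ are even,
\[
\mathcal L(\tilde f,f_\omega)\geq\sum_{l\in\Lambda}|\tilde f^{\star l}-\omega_la_l|^2 .
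\]
Assouad's lemma \citep[Theorem 2.12]{Tsybakov} bounds the minimax risk from below by a constant times $\sum_la_l^2$, which is of order $N^{-2s}$. \qed

\subsection{Proof of Theorem~\ref{th:Rd} (Euclidean data)}

For the first statement, note that $F^\star$ and $\tilde F^\star$ are real, and nonzero near the origin. So $\Im(\nu^\star\overline{\mu^\star})$ vanishes near the origin, and everywhere by analyticity. Thus $\nu$ is compatible with $\mu$. Lemma~\ref{stable}, in the exact case, gives $\nu=\mu$. Since $\mu^\star\neq0$ on a dense set, $\tilde F=F$.

For the second statement we project on nearby directions, a device due to \citet{KMV} and also used by \citet{KKLZ}. Let $u_0$ be uniform on the sphere of radius $1/16$. Put
\[
\Delta'=\frac{\beta\Delta w^{16}}{64\sqrt d},
\]
and, for $1\leq i\leq d$, let $u_i$ be obtained by adding $\Delta'/16$ to the $i$th coordinate of $u_0$.

For each $z$ in \eqref{sep}, we have $\Delta\leq|z\cdot\alpha|\leq16$. A coordinate of a uniform unit vector lies in $[-t,t]$ with probability at most $t\sqrt d$. There are at most $w^{-16}$ vectors $z$. So, with probability at least $1-\beta/2$, we have $|\langle u_0,z\cdot\alpha\rangle|\geq2\Delta'$ for all of them. On this event,
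\[
\Delta'\leq|\langle u_i,z\cdot\alpha\rangle|\leq2\qquad(0\leq i\leq d).
\]

For each $i$, the variables $\langle u_i,X\rangle$ modulo $2\pi$ therefore follow the circular model, with angles $\langle u_i,\alpha_j\rangle$ of separation at least $\Delta'$. The component law has Fourier coefficients $F^\star(lu_i)$, which satisfy Assumption~\ref{A2} if the constant in $H$ is large enough. Apply Theorem~\ref{th:main} to each of the $d+1$ projections, with failure probability $\beta/(2d+2)$.

All projected centers lie in $[-1/8,1/8]$, which removes the half-turn. They are at least $\Delta'$ apart, and they are in the same order for all $i$. The condition on $n$ makes the estimation errors smaller than $\Delta'/4$, so the estimates can be matched by rank. Finally, the $i$th coordinate of $\alpha_j$ equals
\[
\frac{16}{\Delta'}\big(\langle u_i,\alpha_j\rangle-\langle u_0,\alpha_j\rangle\big).
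\]
Substituting the estimates multiplies the error by at most $32\sqrt d/\Delta'$, which is polynomial in $d/(w\Delta\beta)$. \qed

\end{document}
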